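\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks[2]
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\boldsymbol{1}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\pp}{\mathsf{p}}
\newcommand{\dd}{\mathsf{d}}

\begin{document}

\title{Sharp Conditions for Differentiability of Switching Diffusions in the Initial Data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper concerns diffusions modulated by a finite-state process whose rate matrix $Q(x)$ depends on the current position. Nguyen, Yin, and Zhu proved twice differentiability in $L^p$ with respect to the initial position when $Q$ is H\"older continuous of order $\lambda$ and $p<\lambda$. First, for their coupling, we reach the endpoint under a little-H\"older condition. For uniformly elliptic noise, bounded drift, and distinct regimes, we find a necessary and sufficient condition on $Q$ for every $p>0$. Next, we show that for elliptic noise no regularity of $Q$ is needed if the switching is coupled differently, the Brownian motion being kept the same. The solution is then twice continuously differentiable in $L^p$, uniformly in $t\le T$, for every $p<1$ and every bounded measurable $Q$. Finally, this range is optimal: if the regimes are distinct at every point, no coupling is continuously differentiable in $L^1$, uniformly in $t\le T$, unless the switching is Markovian.

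\medskip
\noindent{\bf Keywords.} Switching diffusion, state-dependent switching, dependence on initial data, coupling, regularization by noise.

\medskip
\noindent{\bf Mathematics Subject Classification.} 60J60, 60H10, 60J27.

\medskip
\noindent{\bf Short Title.} Differentiability of Switching Diffusions
\end{abstract}

\section{Introduction}
A switching diffusion is a pair $(X(t),\al(t))$ in which $X$ solves a stochastic differential equation and the finite-state process $\al$ selects its coefficients. Such models are used in ecology, control, and finance; see the monograph \cite{Book}. If $\al$ is a Markov chain independent of the noise, one path of $\al$ serves for all initial positions, and $X$ depends on its initial position as smoothly as an ordinary diffusion does. If the rate matrix is a function $Q(X(t))$, two solutions started close together may switch differently and then move far apart.

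Differentiability in mean square was stated for this case in \cite{YZ}. Nguyen, Yin, and Zhu \cite{NYZ} corrected that statement. Their main result, \cite[Theorem 3.1]{NYZ}, says that $X(t)$ is twice continuously differentiable in $L^p$ for $p<\lambda$ if $Q$ is bounded and H\"older continuous of order $\lambda\le1$. They also gave a noiseless example in which $L^1$ differentiability fails. Later work treats continuous dependence for functional equations \cite{SZ}, perturbation of the rates \cite{Shao}, and well posedness and ergodicity for piecewise constant rates \cite{SWW}. We know of no result that enlarges the range $p<\lambda$.

This paper aims to find the exact conditions for $L^p$ differentiability. The rates determine the law of each solution, but not the joint law of solutions with different initial positions. We call a choice of joint law, with one common Brownian motion, a \emph{realization}. The setting of \cite{NYZ} corresponds to the \emph{Poisson realization}. Under the assumptions of \cite{NYZ} on the drift and diffusion coefficients, we prove the following.
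\begin{itemize}
\item In the Poisson realization, $p=\lambda$ is reached under a little-H\"older condition (Theorem \ref{thm:end}). For elliptic noise, an integral condition on the mean oscillation of $Q$ is sufficient. It is also necessary when the drift is bounded and no two regimes coincide (Theorem \ref{thm:iff}). Threshold rates satisfy it for every $p<1$.
\item For elliptic noise and \emph{any bounded measurable} $Q$, there is a realization that is twice continuously differentiable in $L^p$ for \emph{all} $p<1$ (Theorem \ref{thm:all}).
\item If the regimes differ at every point and $Q$ is not constant almost everywhere, no realization is continuously differentiable in $L^1$ (Theorem \ref{thm:no}).
\end{itemize}
Our derivatives are uniform in $t\in[0,T]$, which is stronger than the fixed-time notion of \cite{NYZ}. The necessity part of Theorem \ref{thm:iff} holds for the fixed-time notion as well. Theorem \ref{thm:no} does use the uniformity; see Example \ref{ex:deg}.

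Several tools are borrowed. Stopping at the first disagreement of two switching processes, and comparing with an independent chain, are the methods of \cite{NYZ}. Bounds for $\E|f(X)-f(Y)|$ with irregular $f$ go back to Avikainen \cite{Avi}; see also \cite{TTY}. Those bounds lose a small power, which we must avoid. Lemma \ref{lem:avg} is an averaging estimate of the type found by Davie \cite{Davie}, proved by the It\^o--Tanaka method of \cite{FGP}. Coupling many laws at once, along nested partitions or by exponential races, is due to \cite{KT,AS,LA}. The main new estimate is Lemma \ref{lem:key}.

Section \ref{sec:for} sets up the model. Section \ref{sec:diff} treats the Poisson realization. Section \ref{sec:opt} determines the optimal range of exponents over all realizations. Section \ref{sec:ex} closes the paper with examples.

\section{Switching Diffusions}\label{sec:for}
Let $\M=\{1,\dots,m_0\}$ with $m_0\ge2$, and let $w$ be a Brownian motion in $\R^d$. Consider
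\begin{equation}\label{sde}
dX(t)=b(X(t),\al(t))dt+\sigma(X(t),\al(t))dw(t),\qquad (X(0),\al(0))=(x,i)\in\R^r\times\M,
\end{equation}
where $\al$ jumps from $j$ to $l\neq j$ at rate $q_{jl}(X(t))$. The rows of $Q=(q_{jl})$ sum to zero. Assumption (A) below is in force throughout; (E) is used only where stated.
\begin{itemize}
\item[(A)] The functions $b(\cdot,j)$ and $\sigma(\cdot,j)$ are $C^2$, with bounded first derivatives and second derivatives of polynomial growth. For $j\ne l$, $q_{jl}$ is Borel measurable and $0\le q_{jl}\le M$, where $M>0$.
\item[(E)] There is a $\kappa\ge1$ such that $\kappa^{-1}I\le\sigma\sigma'(z,j)\le\kappa I$ for all $(z,j)$.
\end{itemize}
Write $|f|_T=\sup_{t\le T}|f(t)|$, $|Q|=\sum_{j\ne l}|q_{jl}|$, and $\Lambda=m_0M$. Let $\|\cdot\|_m$ be the norm of $L^m(\PP)$. Constants $C,c>0$ may depend on $T$, on the coefficients, on exponents, and on a bounded set containing the initial positions. The initial regime $i$ is suppressed in the notation.

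Let $N_{jl}$, $j\neq l$, be independent Poisson random measures on $(0,\infty)\times[0,M]$ with Lebesgue intensity, independent of $w$. Let $\al$ jump from $j$ to $l$ at time $t$ when $\al(t-)=j$ and $N_{jl}$ has an atom $(t,z)$ with $z<q_{jl}(X(t))$. Solving from one atom to the next defines $(X^x,\al^x)$ for every $x$. This is the \emph{Poisson realization}. Until $\al^x$ and $\al^y$ first differ, the two solutions evolve as in the basic coupling used in \cite{NYZ}.

A general \emph{realization} on $[0,T]$ is a family $(X^x,\al^x)_{x\in\R^r}$, defined on one probability space with one Brownian motion $w$, such that each triple $(w,X^x,\al^x)$ has the same law as in the Poisson realization.

Let $\phi^j_{s,t}$ be the flow of \eqref{sde} in the fixed regime $j$. It is a flow of $C^1$ diffeomorphisms of $\R^r$ \cite[Sections 4.5--4.7]{Kun}. Let $a$ be an $\M$-valued step process, adapted to a filtration in which $w$ is a Brownian motion. Denote by $Z^{y,a}$ the solution of \eqref{sde} with $a$ in place of $\al$ and $Z^{y,a}(0)=y$. Denote by $J^{y,a}$ and $H^{y,a}$ the solutions of its first and second variational equations. Put $U^{y,a}=(Z^{y,a},J^{y,a})$ and $\nabla U^{y,a}=(J^{y,a},H^{y,a})$. Since $U^{y,a}$ is obtained by composing flows, it is a measurable function of $(w,a)$. In any realization $X^x=Z^{x,\al^x}$.

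We use the following standard consequences of the Burkholder--Davis--Gundy and Gronwall inequalities. They hold for all $m\ge2$, uniformly in $a$ and in bounded $x,y$. The variables $|U^{y,a}|_T$, $|H^{y,a}|_T$, and $|(J^{y,a})^{-1}|_T$ are bounded in $L^m$. As $y\to x$,
\begin{equation}\label{taylor}
\big\||U^{y,a}-U^{x,a}-\nabla U^{x,a}(y-x)|_T\big\|_m=o(|y-x|),\qquad \big\||\nabla U^{y,a}-\nabla U^{x,a}|_T\big\|_m\to0 .
\end{equation}
If $a'$ is adapted to the same filtration and $\ell$ is the Lebesgue measure of $\{t\le T:a(t)\ne a'(t)\}$, then
\begin{equation}\label{stab}
\big\||U^{y,a}-U^{y,a'}|_T\big\|_m\le C\|\ell^{1/2}\|_{4m},\qquad \big\||H^{y,a}-H^{y,a'}|_T\big\|_m\to0\ \text{ as }\E\ell\to0 .
\end{equation}

Let $\chi$ be a Markov chain, independent of $w$, started at $i$, with all off-diagonal rates equal to $M$. Given $w$, the law of $\al^x$ on $[0,T]$ has the following density with respect to the law of $\chi$ (cf.\ \cite[Section 4.2]{NYZ}):
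\begin{equation}\label{dens}
\exp\Big(\int_0^T\big[(m_0-1)M+q_{a(t)a(t)}(Z^{x,a}(t))\big]dt\Big)\prod_{t:\,a(t-)\ne a(t)}\frac{q_{a(t-)a(t)}(Z^{x,a}(t))}{M}.
\end{equation}
Hence, for every measurable $F\ge0$,
\begin{equation}\label{dom}
\E F(w,\al^x)\le e^{\Lambda T}\,\E F(w,\chi).
\end{equation}
This reduces upper bounds to the case of a deterministic path $a$.

Put $\xi^x=J^{x,\al^x}$ and $\zeta^x=H^{x,\al^x}$. A realization has \emph{property $(D_p)$ at $x$} if, as $h\to0$,
\[
\E|X^{x+h}-X^x-\xi^xh|_T^p+\E|\xi^{x+h}-\xi^x-\zeta^xh|_T^p=o(|h|^p),\qquad \E|\zeta^{x+h}-\zeta^x|_T^p\to0 .
\]
Thus $(D_p)$ at every $x$ gives twice continuous differentiability in $L^p$, uniformly in $t\le T$. By \eqref{taylor} with $a=\al^x$ and the moment bounds, $(D_p)$ holds at $x$ provided that, as $y\to x$,
\begin{equation}\label{red}
\E|U^{y,\al^y}-U^{y,\al^x}|_T^p=o(|y-x|^p),\qquad |H^{y,\al^y}-H^{y,\al^x}|_T\to0\ \text{ in probability}.
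\end{equation}

Finally, let $\Gamma_t(z)=t^{-r/2}e^{-|z|^2/(2t)}$. The next result is \cite[Theorem 1.2 and Remark 1.3]{MPZ}, applied with the diffusion coefficient $(\sigma\sigma')^{1/2}$.

\begin{lem}\label{lem:gauss}
Assume {\rm(E)} and let $a$ be deterministic. Then $Z^{\cdot,a}$ has a transition density $\pp^a(s,y;t,z)$. For $0\le s<t\le T$ and $n=0,1,2$,
\[
\pp^a\ge C^{-1}\Gamma_{(t-s)/C}(z-\vartheta(t)),\qquad |\nabla_y^n\pp^a|\le C(t-s)^{-n/2}\,\Gamma_{C(t-s)}(z-\vartheta(t)),
\]
where $\dot\vartheta=b(\vartheta,a)$ and $\vartheta(s)=y$. The constant depends only on $T$, $r$, $\kappa$, $\max_j|b(0,j)|$, and the Lipschitz constants of $b$ and $\sigma$.
\end{lem}

If $b$ is bounded, or if $y$ stays in a bounded set, then $|\vartheta(t)-y|\le C(t-s)$. In these cases $\vartheta(t)$ may be replaced by $y$ after enlarging $C$.

\section{Differentiability with Respect to Initial Data}\label{sec:diff}
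This section deals with the Poisson realization. Its first part allows degenerate noise. Its second part characterizes differentiability when the noise is elliptic.

\subsection{Differentiability at the Endpoint}
For fixed $x$, let $\tau=\inf\{t:\al^x(t)\ne\al^y(t)\}$ and
\[
\mathcal I(y)=\E\int_0^T\big(1+|U^{y,\al^x}(t)|\big)\,\big|Q(Z^{y,\al^x}(t))-Q(X^x(t))\big|\,dt .
\]

\begin{lem}\label{lem:red}
We have
\begin{equation}\label{sep}
\PP\{\tau\le T\}\le\E\int_0^T\big|Q(Z^{y,\al^x}(t))-Q(X^x(t))\big|\,dt\le\mathcal I(y).
\end{equation}
If $0<p\le1$ and $\mathcal I(y)=o(|y-x|^p)$, then $(D_p)$ holds at $x$.
\end{lem}

\begin{proof}
Up to time $\tau$ we have $U^{y,\al^y}=U^{y,\al^x}$. While both regimes equal $j$, they separate at rate $\sum_{l\ne j}|q_{jl}(X^y(t))-q_{jl}(X^x(t))|$. The compensation formula gives \eqref{sep}, and also
\[
\E\big[\1_{\{\tau\le T\}}(1+|U^{y,\al^x}(\tau)|)\big]\le\mathcal I(y).
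\]
After $\tau$, both $U^{y,\al^y}$ and $U^{y,\al^x}$ solve equations with coefficients of linear growth. Conditioning at time $\tau$ and using $u^p\le1+u$, we obtain $\E|U^{y,\al^y}-U^{y,\al^x}|_T^p\le C\mathcal I(y)$. Since $H^{y,\al^y}=H^{y,\al^x}$ on $\{\tau>T\}$, \eqref{red} follows.
\end{proof}

\begin{thm}\label{thm:end}
Let $0<p<1$. Assume that, for some $K_1,\gamma_1\ge0$ and all $y,z$,
\begin{equation}\label{little}
|Q(y)-Q(z)|\le K_1(1+|y|+|z|)^{\gamma_1}|y-z|^p,\qquad \lim_{y\to z}\frac{|Q(y)-Q(z)|}{|y-z|^p}=0 .
\end{equation}
Then $(D_p)$ holds at every $x$, for every $T$ and $i$.
\end{thm}

\begin{proof}
By \eqref{taylor}, $|Z^{y,\al^x}-X^x|_T/|y-x|$ is bounded in every $L^m$. Divide the integrand of $\mathcal I(y)$ by $|y-x|^p$. The quotient is bounded in $L^2(dt\times\PP)$ by the first condition in \eqref{little}, and it tends to zero in measure by the second. Hence $\mathcal I(y)=o(|y-x|^p)$, and Lemma \ref{lem:red} applies.
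\end{proof}

A bounded $Q$ that satisfies the H\"older condition of \cite{NYZ} with exponent $\lambda>p$ satisfies \eqref{little}. So Theorem \ref{thm:end} contains \cite[Theorem 3.1(b)]{NYZ}.

\subsection{A Necessary and Sufficient Condition}
Define
\[
\osc_\delta Q(z)=\delta^{-r}\int_{|u|\le\delta}|Q(z+u)-Q(z)|\,du,\qquad G_S(z)=\int_0^S\Gamma_t(z)\,dt,
\]
and use the same notation $\osc_\delta$ for scalar functions. We say that \emph{$(O_p)$ holds at $x$} if
\[
\int_{\R^r}G_S(z-x)\osc_\delta Q(z)\,dz=o(\delta^p)\quad\text{as }\delta\to0,\ \text{ for every }S>0 .
\]
This condition involves neither $b$ nor $\sigma$.

\begin{thm}\label{thm:iff}
Assume {\rm(E)}, and let $p>0$ and $x\in\R^r$.
\begin{itemize}
\item[{\rm(a)}] If $(O_p)$ holds at $x$, then $(D_p)$ holds at $x$ for every $T$ and $i$.
\item[{\rm(b)}] Assume that $b$ is bounded and that $(b,\sigma)(\cdot,j)\not\equiv(b,\sigma)(\cdot,l)$ for $j\ne l$. Suppose that for every $i$ and $t>0$ there is a random matrix $\Psi$ with $\E|X^{x+h}(t)-X^x(t)-\Psi h|^p=o(|h|^p)$. Then $(O_p)$ holds at $x$.
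\end{itemize}
For $p\ge1$, $(O_p)$ holds if and only if $Q$ is constant almost everywhere.
\end{thm}

The displacement between two solutions is correlated with their position. The next lemma handles this correlation with no loss in the exponent.

\begin{lem}\label{lem:wt}
Assume {\rm(E)} and let $a$ be deterministic. Let $V$ be a continuous process adapted to $w$, with $\|V(0)\|_{2r}\le C_0$ and $\|V(t)-V(s)\|_{2r}\le C_0|t-s|^{1/2}$ on $[0,T]$. Then, for Borel $f\ge0$, $0<t\le T$, and bounded $y$,
\[
\E\big[f(Z^{y,a}(t))|V(t)|\big]\le CC_0\int f(z)\Gamma_{Ct}(z-y)\,dz .
\]
\end{lem}

\begin{proof}
Let $t_n=(1-2^{-n})t$, $V_0=|V(0)|$, and $V_n=|V(t_n)-V(t_{n-1})|$ for $n\ge1$. Then $|V(t)|\le\sum_nV_n$ and $\|V_n\|_{2r}\le CC_02^{-n/2}$. Put $\pi_n=\pp^a(t_n,Z^{y,a}(t_n);t,z)$. We have $\pi_n\le C(2^{-n}t)^{-r/2}$ and $\E\pi_n=\pp^a(0,y;t,z)$. Therefore
\[
\|\pi_n\|_{2r/(2r-1)}\le\|\pi_n\|_\infty^{1/(2r)}\|\pi_n\|_1^{1-1/(2r)}\le C2^{n/4}\Gamma_{Ct}(z-y).
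\]
By the Markov property at $t_n$ and H\"older's inequality,
\[
\E[f(Z^{y,a}(t))V_n]=\int f(z)\E[V_n\pi_n]\,dz\le CC_02^{-n/4}\int f(z)\Gamma_{Ct}(z-y)\,dz .
\]
Summing over $n$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:iff}]
Let $Q_\delta$ be the convolution of $Q$ with a standard mollifier supported in the ball of radius $\delta$. Then
\begin{equation}\label{moll}
|Q-Q_\delta|+\delta|\nabla Q_\delta|\le C\osc_\delta Q .
\end{equation}
If $(O_p)$ holds with $p\ge1$, then $\nabla Q_\delta\to0$ in $L^1_{\rm loc}$, so $Q$ is constant almost everywhere. The converse is clear. For such $Q$ we have $\mathcal I(y)=0$ by \eqref{dom} and Lemma \ref{lem:gauss}. Thus $\tau>T$ a.s., and \eqref{red} holds for all $p$. Moreover, the hypothesis of (b) with $p>1$ implies the same hypothesis with $p=1$. We may therefore assume $p\le1$ in both parts.

\medskip\noindent\emph{Proof of {\rm(a)}.} Let $\delta=|y-x|$ and $x_v=x+v(y-x)$. For deterministic $a$, \eqref{moll} shows that at each time
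\[
|Q(Z^{y,a})-Q(Z^{x,a})|\le C\osc_\delta Q(Z^{y,a})+C\osc_\delta Q(Z^{x,a})+C\int_0^1\osc_\delta Q(Z^{x_v,a})|J^{x_v,a}|\,dv .
\]
Use \eqref{dom}, and then Lemma \ref{lem:wt} with $V=(1+|U^{y,a}|)(1+|J^{x_v,a}|)$. This gives, for some $S$,
\[
\mathcal I(y)\le C\sup_{|u-x|\le\delta}\int_0^S\!\!\int\Gamma_t(z-u)\osc_\delta Q(z)\,dz\,dt .
\]
The times $t\le\delta^2$ contribute at most $C\delta^2$. For $t\ge\delta^2$ we have $\Gamma_t(z-u)\le C\Gamma_{2t}(z-x)$. Hence $\mathcal I(y)=o(\delta^p)$ by $(O_p)$, and Lemma \ref{lem:red} proves (a).

\medskip\noindent\emph{Proof of {\rm(b)}.} Fix $i\ne j$ and write $q=q_{ij}$, $Z^y(t)=\phi^i_{0,t}(y)$, $J^y=\nabla_yZ^y$, and $G=1+G_1$. Note that $G_S\le C_SG$ for every $S$. Fix $\eps>0$.

Let $\pp(t,z,z')$ be the transition density in regime $i$ or in regime $j$. Lemma \ref{lem:gauss} on $[0,1]$ and the Chapman--Kolmogorov equation give $\pp(t,z,z')\ge C^{-\lceil t\rceil}\Gamma_{t/C}(z'-z)$ with $C$ independent of $t$. So we can fix $T$, depending on $\eps$, so large that
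\begin{equation}\label{low}
\inf_{T\le t\le2T}\pp(t,z,z')\ge ce^{-\eps|z'-z|^2},\qquad \int_0^T\pp(t,z,z')\,dt\ge ce^{-\eps|z'-z|^2}G(z'-z).
\end{equation}
Below, $R\ge1$, and the constants may depend on $\eps$ but not on $R$ or $\delta$.

\emph{Step 1: a disagreement separates the solutions.} Choose $z_0$ at which the coefficients of the regimes $i$ and $j$ differ. The processes $\phi^i_{0,\cdot}(z_0)$ and $\phi^j_{0,\cdot}(z_0)$ have different semimartingale decompositions. By continuity of the flows, there are $s,c_0>0$ such that
\begin{equation}\label{apart}
\PP\{|\phi^i_{0,s}(z)-\phi^j_{0,s}(z')|\ge c_0\}\ge c_0\quad\text{for }z,z'\in B(z_0,2c_0).
\end{equation}
Start both solutions in regime $i$. Let $E_h$ be the event that the first atom of all the Poisson measures occurs at a time $t\le T$, belongs to $N_{ij}$, has its mark between $q(Z^x(t))$ and $q(Z^{x+h}(t))$, and satisfies $|Z^x(t)-x|\le R$. On $E_h$ one solution moves to $j$ and the other stays in $i$.

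Condition on the past at that time. By \eqref{low}, with probability at least $ce^{-2\eps R^2}$ there is no further atom up to time $2T+s$ and $X^x(2T)\in B(z_0,c_0)$. Then either the solutions are at distance at least $c_0$ at time $2T$, or \eqref{apart} applies from that time. Hence
\[
\PP(E_h)\le Ce^{2\eps R^2}\sum_{t\in\{2T,\,2T+s\}}\PP\{|X^{x+h}(t)-X^x(t)|\ge c_0\}.
\]
The matrices $\Psi$ in the hypothesis belong to $L^p$, so $\PP\{|\Psi h|\ge c_0/2\}=o(|h|^p)$. By Markov's inequality for the remainder, the last sum is $o(|h|^p)$. Computing $\PP(E_h)$ from the intensity of the atoms, we obtain for $|h|\le\delta\le1$
\begin{equation}\label{step1}
\E\int_0^T\1_{\{|Z^x(t)-x|\le R\}}\big|q(Z^{x+h}(t))-q(Z^x(t))\big|\,dt\le Ce^{2\eps R^2}\eta(\delta)\delta^p .
\end{equation}
Here $\eta$ is bounded, does not depend on $R$, and tends to zero as $\delta\to0$.

\emph{Step 2: averaging over $h$.} Let $L=C_1e^{\eps R^2}$, with $C_1\ge1$ to be chosen. Using operator norms, let $\Omega_t$ be the event that
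\[
V(t):=|J^x(t)|+|J^x(t)^{-1}|\le L\quad\text{and}\quad\sup_{|h|\le\delta}|J^{x+h}(t)-J^x(t)|\le\frac1{2L}.
\]
On $\Omega_t$, the map $h\mapsto J^x(t)^{-1}(Z^{x+h}(t)-Z^x(t))-h$ is $\frac12$-Lipschitz on $\{|h|\le\delta\}$. So the image of this ball under $h\mapsto Z^{x+h}(t)$ contains $B(Z^x(t),\delta/(2L))$. The Jacobian determinant of the latter map is at most $(2L)^r$ in absolute value. Put $f=\1_{B(x,R)}\osc_{\delta/(2L)}q$. Averaging \eqref{step1} over $|h|\le\delta$ and changing variables gives
\begin{equation}\label{step2}
(2L)^{-2r}\,\E\int_0^Tf(Z^x(t))\1_{\Omega_t}dt\le CL^2\eta(\delta)\delta^p .
\end{equation}

We next bound the left side from below. By \eqref{taylor} and Kolmogorov's criterion, the supremum in the definition of $\Omega_t$ has $L^4$ norm at most $C\delta^{1/2}$. So it exceeds $1/(2L)$ with probability at most $CL^4\delta^2$. For the other condition, use $\1_{\{V>L\}}\le V/L$ and Lemma \ref{lem:wt}. Together with \eqref{low}, this yields
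\[
\E\int_0^Tf(Z^x(t))\1_{\Omega_t}dt\ge\Big(ce^{-\eps R^2}-\frac CL\Big)\int f(z)G(z-x)\,dz-CL^4\delta^2 .
\]
Choose $C_1$ so that the factor in parentheses is at least $1/L$. Then \eqref{step2} gives
\[
\int_{B(x,R)}G(z-x)\osc_{\delta/(2L)}q(z)\,dz\le CL^{2r+3}\eta_1(\delta)\delta^p,
\]
where $\eta_1(\delta)=\eta(\delta)+\delta$ for $\delta\le1$. The inequality also holds for $\delta>1$ with $\eta_1=1$, because the left side is at most $CR^r\le CL$. Replacing $\delta$ by $2L\delta$, we get
\begin{equation}\label{ball}
\delta^{-p}\int_{B(x,R)}G(z-x)\osc_\delta q(z)\,dz\le Ce^{(2r+4)\eps R^2}\eta_1(2L\delta).
\end{equation}

\emph{Step 3: summation.} Given $S$, we have $G_S(z)\le Ce^{-|z|^2/(4S)}G(z)$. Take $\eps$ with $(2r+4)\eps<1/(4S)$. Apply \eqref{ball} on the shells $R-1\le|z-x|<R$ for $R=1,2,\dots$, and use dominated convergence in the sum over $R$. This gives $\int G_S(z-x)\osc_\delta q(z)\,dz=o(\delta^p)$. Summing over $i\ne j$ proves $(O_p)$.
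\end{proof}

\section{The Optimal Range of Exponents}\label{sec:opt}
We now allow every realization. We first construct one that works for all $p<1$, and then show that none works for $p=1$.

\subsection{Differentiability under Measurable Rates}

\begin{thm}\label{thm:all}
Assume {\rm(E)}, and let $Q$ be bounded and Borel measurable as in {\rm(A)}. For every $T>0$ and $i\in\M$ there is a realization that has property $(D_p)$ at every $x\in\R^r$, for every $0<p<1$.
\end{thm}

The Poisson realization gives up as soon as one solution jumps without the other. Under (E), however, the differences between the two rates largely cancel in time. An unmatched jump can thus usually be paired with a jump of the other solution at a nearby time. The next two lemmas quantify this.

\begin{lem}\label{lem:avg}
Assume {\rm(E)}. Let $0<\gamma<1$ and let $f$ be Borel with $|f|\le1$. For $0\le s\le u<u+\ell\le T$ and all $y,y',j$,
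\[
\E\Big|\int_u^{u+\ell}\big[f(\phi^j_{s,t}(y))-f(\phi^j_{s,t}(y'))\big]dt\Big|\le C\ell\min\Big\{1,\Big(\frac{|y-y'|}{\sqrt\ell}\Big)^\gamma\Big\}.
\]
The constant depends only on $\gamma$ and the quantities listed in Lemma \ref{lem:gauss}.
\end{lem}

\begin{proof}
We may assume $|y-y'|\le\sqrt\ell$. Since the processes have densities, we may also assume $f\in C_c^\infty$. Let $P_t$ be the semigroup in regime $j$, and put $F(t,\cdot)=\int_0^{u+\ell-t}P_vf\,dv$. By Lemma \ref{lem:gauss}, $|\nabla^nP_vf|\le Cv^{-n/2}$ for $n=1,2$. Interpolating and integrating, we get for $u\le t\le u+\ell$
\[
|\nabla F|\le C\ell^{1/2},\qquad|\nabla F(t,z)-\nabla F(t,z')|\le C\ell^{(1-\gamma)/2}|z-z'|^\gamma .
\]
For $Y(t)=\phi^j_{s,t}(y)$, It\^o's formula gives
\[
\int_u^{u+\ell}f(Y(t))\,dt=F(u,Y(u))+\int_u^{u+\ell}\nabla F(t,Y(t))'\sigma(Y(t),j)\,dw(t).
\]
Subtract the same identity for $y'$, and use $\|\phi^j_{s,t}(y)-\phi^j_{s,t}(y')\|_2\le C|y-y'|$. By the It\^o isometry, the expectation in the lemma is at most $C\ell^{1/2}|y-y'|+C\ell^{1-\gamma/2}|y-y'|^\gamma$, which is the required bound.
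\end{proof}

Put $\delta_k=2^{-k}T$. The \emph{$k$th skeleton} of a path $a$ is the vector $(a(n\delta_k))_{0\le n\le2^k}$. Let $\mu^x_k$ be the conditional law, given $w$, of the $k$th skeleton of $\al^x$. It is a random probability vector, and it does not depend on the realization. Write $|\cdot|_1$ for the sum of the absolute values of the entries. For fixed $x$, define
\[
\dd_k(y)=\E|\mu^y_k-\mu^x_k|_1,\qquad\omega(y)=\sup_k\dd_k(y).
\]
Note that $\dd_k(y)$ is nondecreasing in $k$.

\begin{lem}\label{lem:key}
Assume {\rm(E)}. Then $\omega(y)\to0$ as $y\to x$. Moreover, for each $0<\beta<1$,
\[
\dd_k(y)\le C\big(|y-x|/\sqrt{\delta_k}\big)^\beta\quad\text{for all }k\ge0\text{ and }|y-x|\le1 .
\]
\end{lem}

\begin{proof}
We have $\omega(y)\le2\PP\{\tau\le T\}$, with $\tau$ taken in the Poisson realization. The middle term of \eqref{sep} tends to zero as $y\to x$ when $Q$ is continuous. For Borel $Q$, approximate $Q$ in $L^1_{\rm loc}$ by uniformly bounded continuous functions. By \eqref{dom} and Lemma \ref{lem:gauss}, the resulting error is small uniformly in $|y-x|\le1$. This proves the first assertion.

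\emph{Step 1: a renewal equation.} Write $\delta=\delta_k$. In Steps 1--3 we assume that $\delta$ is small and that $|b|\le C_0\delta^{-1/2}$. The constants will depend only on $\beta$, $C_0$, $M$, $m_0$, and the quantities in Lemma \ref{lem:gauss}. So we may assume that $Q$ is Lipschitz. Indeed, mollifying $Q$ preserves the bound $M$, and the densities \eqref{dens} then converge in $L^1$ by Lemma \ref{lem:gauss} and dominated convergence.

Let $\F_t$ be the filtration of $w$. Let $\nu_s(y,j)$ be the conditional law, given $w$, of $(\al(n\delta))_{s\le n\delta\le T}$ for the solution started from $(y,j)$ at time $s$. The field $\nu_s$ is independent of $\F_s$, and $\mu_k^y=\nu_0(y,i)$. Let $A(s)$ be the least constant such that
\[
\E|\nu_t(y,j)-\nu_t(y',j)|_1\le A(s)\big(|y-y'|/\sqrt\delta\big)^\beta\quad\text{for all }t\in[s,T]\text{ and all }y,y',j .
\]
The function $A$ is nonincreasing. It is finite by \eqref{sep}, since $Q$ is Lipschitz. We shall bound $A(0)$ independently of $\delta$ and of the Lipschitz constant of $Q$.

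Put $\Pi=I+Q/\Lambda$, a stochastic matrix. We can generate $\al$ from a Poisson clock of rate $\Lambda$, moving from $j$ to $l$ at a ring with probability $\Pi_{jl}(X(t))$. Fix $s,j,y,y'$, and put $Y(t)=\phi^j_{s,t}(y)$, $Y'(t)=\phi^j_{s,t}(y')$, and $\varrho=|y-y'|/\sqrt\delta$. Conditioning on the first ring gives
\[
\nu_s(y,j)=e^{-\Lambda(T-s)}\mathbf e_j+\sum_{l\in\M}\int_s^T\Lambda e^{-\Lambda(t-s)}\Pi_{jl}(Y(t))\,\iota_t\nu_t(Y(t),l)\,dt .
\]
Here $\mathbf e_j$ is the point mass at the constant sequence $j$, and $\iota_t$ inserts the value $j$ at the grid points in $[s,t)$. The map $\iota_t$ preserves $|\cdot|_1$, and it is constant in $t$ on each cell $((n-1)\delta,n\delta]$. Define
\[
f_l(t)=\Pi_{jl}(Y(t))-\Pi_{jl}(Y'(t)),\qquad g_l(t)=\Lambda e^{-\Lambda(t-s)}\iota_t\nu_t(Y'(t),l).
\]
Subtract the equations for $y$ and $y'$. Since $\nu_t$ is independent of $\F_t$ and $\E|Y(t)-Y'(t)|\le C|y-y'|$, we obtain
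\begin{equation}\label{renew}
\E|\nu_s(y,j)-\nu_s(y',j)|_1\le C\varrho^\beta\int_s^TA(t)\,dt+\sum_l\E\Big|\int_s^Tf_l(t)g_l(t)\,dt\Big|_1 .
\end{equation}

\emph{Step 2: regularity of $g_l$ in time.} Let $s<t\le t'$ lie in one cell, and put $\ell=t'-t\le\delta$. The probability of a ring in $(t,t']$ is at most $\Lambda\ell$, so
\[
|\nu_t(z,l)-\nu_{t'}(\phi^l_{t,t'}(z),l)|_1\le2\Lambda\ell .
\]
Also, uniformly in $z$,
\[
\E|\phi^l_{t,t'}(z)-\phi^j_{t,t'}(z)|\le C(\sqrt\ell+\ell\delta^{-1/2})\le C\sqrt\ell .
\]
Take $z=Y'(t)$, so that $Y'(t')=\phi^j_{t,t'}(z)$. By the definition of $A$ and the independence of $\nu_{t'}$ from $\F_{t'}$,
\begin{equation}\label{time}
\E\big[|g_l(t)-g_l(t')|_1\,\big|\,\F_t\big]\le C(1+A(t'))(\ell/\delta)^{\beta/2}.
\end{equation}

\emph{Step 3: dyadic summation.} For $n\ge0$, let $t^{(n)}$ be the least multiple of $2^{-n}\delta$ that is at least $t$. By \eqref{time},
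\[
g_l(t)=g_l(t^{(0)})+\sum_{n\ge1}\big[g_l(t^{(n)})-g_l(t^{(n-1)})\big]\quad\text{in }L^1(dt\times\PP).
\]
Partition $(s,T]$ into the intervals $\Delta$ on which $t^{(n)}$ is constant. All but the first have length $2^{-n}\delta$. Fix $\gamma\in(\beta,1)$. The bound in Lemma \ref{lem:avg} increases with $\ell$, so for every $\Delta$
\[
\E\Big|\int_\Delta f_l(t)\,dt\Big|\le C2^{-n}\delta\min\{1,(2^{n/2}\varrho)^\gamma\}.
\]
The integral is $\F_{t^{(n)}}$-measurable. For $n\ge1$ we may therefore condition on $\F_{t^{(n)}}$ and apply \eqref{time} to the pair $t^{(n)}\le t^{(n-1)}$. For $n=0$ we use $|g_l|_1\le\Lambda$. Since $A$ is nonincreasing,
\[
\sum_\Delta2^{-n}\delta\,\big(1+A(t^{(n)})\big)\le2T+\delta A(s)+\int_s^TA(t)\,dt .
\]
Since $\beta<\gamma$,
\[
\sum_{n\ge0}2^{-n\beta/2}\min\{1,(2^{n/2}\varrho)^\gamma\}\le C\varrho^\beta .
\]
Inserting these bounds in \eqref{renew}, and taking the supremum over starting times in $[s,T]$, we find
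\[
A(s)\le C+C\delta A(s)+C\int_s^TA(t)\,dt .
\]
For small $\delta$ the second term can be absorbed, and Gronwall's inequality gives $A(0)\le C$.

\emph{Step 4: unbounded drift.} Let $R=\delta_k^{-1/2}$, and replace $b$ by $\psi(\cdot/R)b$, where $\psi$ is a smooth cutoff equal to $1$ on the unit ball. The new drift is bounded by $C_0R$, and its Lipschitz constant is bounded uniformly in $R\ge1$. The Poisson solution is unchanged on $\{|X^y|_T<R\}$. The complement of this event has probability at most $C_m\delta_k^m$ for every $m$. Write $\rho=|y-x|$, take $\beta'\in(\beta,1)$, and apply Steps 1--3 with $\beta'$. For small $\delta_k$ we obtain
\[
\dd_k(y)\le C\big(\rho/\sqrt{\delta_k}\big)^{\beta'}+C_m\delta_k^m .
\]
Let $\eps=1-\beta/\beta'$ and $m=1/\eps$. We may assume that $\rho$ is small. If $\delta_k\le\rho^\eps$, the last term is at most $C\rho$, and the claim follows because $\dd_k\le2$. Otherwise choose $k'>k$ with $\rho^\eps/2<\delta_{k'}\le\rho^\eps$. Then $\dd_k\le\dd_{k'}\le C\rho^{\beta'(1-\eps/2)}\le C\rho^\beta$, and the claim follows again.
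\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
\emph{Step 1: construction.} For each $k\ge0$ and each $\mathbf s\in\M^{2^k+1}$, take a standard exponential variable $\theta_{k,\mathbf s}$. Let these variables be independent of each other and of $w$. For every $x$, define $S^x_k$ recursively as the refinement $\mathbf s$ of $S^x_{k-1}$ that minimizes $\theta_{k,\mathbf s}/\mu^x_k(\mathbf s)$. At level $0$ all $\mathbf s$ compete.

Given $w$ and the earlier levels, a refinement is chosen with probability proportional to $\mu^x_k(\mathbf s)$. So $(w,(S^x_k)_{k\ge0})$ has the same law as $w$ together with the skeletons of the Poisson solution. In particular, the $S_k^x$ are a.s.\ the skeletons of a unique step path $\al^x$. With $X^x=Z^{x,\al^x}$, this defines a realization.

\emph{Step 2: the first level of disagreement.} Consider two races that use the same exponential variables and probability vectors $\pi$ and $\pi'$. As in \cite{AS}, both select $\mathbf s$ with probability
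\[
\Big(\sum_{\mathbf s'}\frac{\pi_{\mathbf s'}}{\pi_{\mathbf s}}\vee\frac{\pi'_{\mathbf s'}}{\pi'_{\mathbf s}}\Big)^{-1}\ge\frac{\pi_{\mathbf s}\wedge\pi'_{\mathbf s}}{\sum_{\mathbf s'}\pi_{\mathbf s'}\vee\pi'_{\mathbf s'}} .
\]
Hence they disagree with probability at most $|\pi-\pi'|_1$. Let $K$ be the first $k$ with $S^x_k\ne S^y_k$. Summing over the common skeleton $\mathbf u$ at level $k-1$ gives
\[
\PP\{K=k\mid w\}\le\sum_{\mathbf u}\mu^x_{k-1}(\mathbf u)\,\big|\mu^x_k(\cdot\mid\mathbf u)-\mu^y_k(\cdot\mid\mathbf u)\big|_1\le2|\mu^x_k-\mu^y_k|_1 .
\]
The sum is over those $\mathbf u$ charged by both laws, and for $k=0$ there is no conditioning. Thus $\PP\{K=k\}\le2\dd_k(y)$.

\emph{Step 3: the remainder.} For a path $a$, let $a_k(t)=a(\lfloor t/\delta_k\rfloor\delta_k)$ and $a_{-1}\equiv i$. On $\{K=k\}$ we have $\al^x_{k-1}=\al^y_{k-1}$, and hence
\[
|U^{y,\al^y}-U^{y,\al^x}|_T\le W_k:=|U^{y,\al^y}-U^{y,\al^y_{k-1}}|_T+|U^{y,\al^x}-U^{y,\al^x_{k-1}}|_T .
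\]
Each term of $W_k$ involves only one switching process and its adapted discretization, so \eqref{stab} applies to it. The time during which $a\neq a_{k-1}$ is at most $2\delta_k$ times the number of jumps of $a$. By \eqref{dom} this number has bounded moments. Therefore $\|W_k\|_m\le C_m\delta_k^{1/2}$ for every $m$. On $\{K=\infty\}$ the two paths coincide.

Given $p<1$, choose $\beta<1$ with $\beta^2>p$, and put $\varrho_k=|y-x|/\sqrt{\delta_k}$. H\"older's inequality and Lemma \ref{lem:key} give
\begin{align*}
\frac{\E|U^{y,\al^y}-U^{y,\al^x}|_T^p}{|y-x|^p}
&\le C\sum_{k\ge0}\varrho_k^{-p}\,\PP\{K=k\}^\beta\\
&\le C\sum_{k\ge0}\varrho_k^{-p}\min\{\varrho_k^\beta,\omega(y)\}^\beta\le C\omega(y)^{\beta-p/\beta}.
\end{align*}
In the last step we summed two geometric series, split at $\varrho_k=\omega(y)^{1/\beta}$. The right side tends to zero, which is the first part of \eqref{red}.

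For the second part, fix $k$. On $\{K>k\}$, the difference $|H^{y,\al^y}-H^{y,\al^x}|_T$ is at most the analogue of $W_{k+1}$ for $H$. By \eqref{stab}, that quantity is small in probability for large $k$, uniformly in $y$. Finally, $\PP\{K\le k\}\le2(k+1)\omega(y)\to0$ as $y\to x$.
\end{proof}

\begin{rem}{\rm
Each $(X^x,\al^x)$ above is an ordinary nonanticipating solution driven by $w$. The coupling between different initial positions, however, uses the whole path of $w$ on $[0,T]$. We do not claim that all the solutions are adapted to one filtration in which $w$ is a Brownian motion. The next theorem does not assume this either.
}\end{rem}

\subsection{Nonexistence of a Differentiable Realization in $L^1$}
In this subsection (E) is not needed. We assume instead that
\begin{itemize}
\item[(S)] $(b,\sigma)(z,j)\ne(b,\sigma)(z,l)$ for all $z\in\R^r$ and $j\ne l$.
\end{itemize}

\begin{thm}\label{thm:no}
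Assume {\rm(S)}. Suppose that, for some $T>0$ and some realization with initial regime $i$, the map $x\mapsto X^x$ is continuously differentiable from $\R^r$ into $L^1(\Omega;C([0,T];\R^r))$. Then $\al^x=\al^y$ a.s.\ for all $x,y$, and $q_{ij}$ is constant almost everywhere for every $j$.
\end{thm}

\begin{lem}\label{lem:small}
Assume {\rm(S)}. For $j\ne l$, $|z|\le R$, $z'\in\R^r$, and $0<\ell\le T$,
\[
\Big\|\Big(\sup_{u\le\ell}|\phi^l_{0,u}(z)-\phi^j_{0,u}(z')|\Big)^{-1}\Big\|_2\le\frac{C_R}\ell .
\]
\end{lem}

\begin{proof}
Put $D(u)=\phi^l_{0,u}(z)-\phi^j_{0,u}(z')$. It suffices to prove $\PP\{|D|_\ell\le\eps\}\le C_R(\eps/\ell)^3$, and we may assume that $\eps\le\ell$ and that $\eps$ is small.

By (S) and compactness, there is a $c>0$, depending on $R$, for which one of two alternatives holds at $z$. In the first, there is a unit vector $v$ with $v\cdot(b(y,l)-b(y',j))\ge c$ for all $y,y'\in B(z,2c)$. In the second, the squared Hilbert--Schmidt norm of $\sigma(y,l)-\sigma(y',j)$ is at least $2c$ for all such $y,y'$. Put $V=v\cdot D$ in the first case and $V=|D|^2$ in the second.

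Let $\rho$ be the first time at which $|D|>\eps$ or $|\phi^l_{0,u}(z)-z|>c$. Before $\rho$ we have $|V|\le\eps$, and for small $\eps$ the drift of $V$ is at least $c$. Optional stopping gives $\E[\rho-u\mid\F_u]\le2\eps/c$ on $\{\rho>u\}$ for every $u$. Consequently $\E\rho^6\le6!\,(2\eps/c)^6$. With $\ell'=\ell\wedge\sqrt\eps$,
\[
\PP\{|D|_\ell\le\eps\}\le\PP\{\rho\ge\ell'\}+\PP\Big\{\sup_{u\le\ell'}|\phi^l_{0,u}(z)-z|\ge c\Big\}\le C(\eps/\ell')^6+C(\ell')^6\le C(\eps/\ell)^3 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:no}]
Fix $x,y$, and put $h=y-x$ and $x_v=x+vh$ for $v\in[0,1]$. Let $\Psi_v$ be a jointly measurable version of the $L^1$ derivative of $v\mapsto X^{x_v}$. Define $X_v=X^x+\int_0^v\Psi_{v'}dv'$. Then $X_v=X^{x_v}$ a.s.\ for each $v$. Almost surely, $v\mapsto X_v$ is absolutely continuous in $C([0,T];\R^r)$, with derivative $\Psi_v$ for almost every $v$.

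Let $j\in\M$, and let $s<t$ be rational multiples of $T$ in $[0,T]$. Define
\[
D_v(u)=X_v(u)-\phi^j_{s,u}(X_v(s)),\qquad s\le u\le t,
\]
and let $|D_v|$ denote its supremum norm. The curve $v\mapsto D_v$ is absolutely continuous, with derivative
\[
\dot D_v(u)=\Psi_v(u)-\nabla\phi^j_{s,u}(X_v(s))\Psi_v(s).
\]

\emph{Step 1: identification of the derivative.} We have $\dot D_v=0$ for almost every $v$ at which $D_v=0$. By Fubini's theorem, the following holds a.s.\ for almost every $v$, simultaneously for all $s,t,j$:
\[
\al^{x_v}\equiv j\text{ on }[s,t)\quad\Longrightarrow\quad\Psi_v(t)=\nabla\phi^j_{s,t}(X_v(s))\Psi_v(s).
\]
The process $\xi^{x_v}$ satisfies the same relation. So $(\xi^{x_v})^{-1}\Psi_v$ is constant between the jumps of $\al^{x_v}$. It is continuous in time and equals $h$ at time $0$. Hence $\Psi_v=\xi^{x_v}h$ a.s.\ for almost every $v$.

\emph{Step 2: an integrable logarithmic derivative.} Fix $s,t,j$. For a step path $a$ with $n(a)$ jumps, let $a'$ be obtained from $a$ by setting it equal to $j$ on $[s,t)$. Let $\ell(a)$ be the Lebesgue measure of $\{a\ne a'\}$. With $a=\al^{x_v}$, we have on $[s,t]$
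\[
D_v=Z^{x_v,a}-Z^{x_v,a'},\qquad\dot D_v=(J^{x_v,a}-J^{x_v,a'})h,
\]
the first identity for every $v$ and the second for almost every $v$.

Consider these two expressions for a deterministic $a$ with $\ell(a)>0$. By \eqref{stab}, $\||\dot D_v|\|_2\le C\ell(a)^{1/2}$. There is a subinterval of $[s,t)$, of length at least $\ell(a)/(n(a)+1)$, on which $a$ has a constant value $l\ne j$. Lemma \ref{lem:small}, applied from its left endpoint, gives
\[
\big\|\1_{\{|Z^{x_v,a}|_T\le R\}}|D_v|^{-1}\big\|_2\le C_R\,(n(a)+1)/\ell(a).
\]
By \eqref{dom}, we can draw two conclusions. First, for every $v$,
\begin{equation}\label{zero}
\{D_v=0\}=\{\al^{x_v}\equiv j\text{ on }[s,t)\}\quad\text{a.s.}
\end{equation}
Second, put $\Theta_v=|\dot D_v|/|D_v|$ if $D_v\ne0$, and $\Theta_v=0$ otherwise. For almost every $v$, the Cauchy--Schwarz inequality gives
\[
\E\big[\Theta_v\1_{\{|X_v|_T\le R\}}\big]\le C_R\,\E\big[(n(\chi)+1)\,\ell(\chi)^{-1/2}\1_{\{\ell(\chi)>0\}}\big].
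\]
To see that the right side is finite, suppose $0<\ell(\chi)\le u<t-s$. Then either $\chi$ jumps in $[t-u,t)$, or its first sojourn outside $j$ after time $s$ lasts at most $u$. So $\PP\{0<\ell(\chi)\le u\}\le Cu$, and $\ell(\chi)^{-1/2}\1_{\{\ell(\chi)>0\}}\in L^{3/2}$. Also $n(\chi)$ has all moments. Since $\sup_v|X_v|_T<\infty$ a.s., we conclude that $\int_0^1\Theta_v\,dv<\infty$ a.s.

\emph{Step 3: conclusion.} The absolutely continuous function $v\mapsto|D_v|$ satisfies $\big|\frac d{dv}|D_v|\big|\le\Theta_v|D_v|$ almost everywhere. By Gronwall's inequality, $D_0=0$ if and only if $D_1=0$, almost surely. This holds for all $s,t,j$, so \eqref{zero} yields $\al^x=\al^y$ a.s.

Given $w$, the first jump of $\al^x$ occurs at time $t$ and leads to $j$ with hazard rate $q_{ij}(\phi^i_{0,t}(x))$. The conditional law of $\al^x$ determines this rate for almost every $t$. Hence, for all $x,y$, we have $q_{ij}(\phi^i_{0,t}(x))=q_{ij}(\phi^i_{0,t}(y))$ almost everywhere with respect to $dt\times\PP$. By Fubini's theorem, we can fix a time and a sample point for which this holds for almost all $(x,y)$ and $\phi^i_{0,t}$ is a diffeomorphism of $\R^r$. Thus $q_{ij}$ is constant almost everywhere.
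\end{proof}

Theorems \ref{thm:iff}(a), \ref{thm:all}, and \ref{thm:no} combine as follows.

\begin{cor}
Assume {\rm(E)} and {\rm(S)}, and let $p,T>0$. The following are equivalent.
\begin{itemize}
\item[{\rm(i)}] For each initial regime, some realization is continuously differentiable in $L^p$, uniformly in $t\le T$.
\item[{\rm(ii)}] For each initial regime, some realization has property $(D_p)$ at every point.
\item[{\rm(iii)}] Either $p<1$, or $Q$ is constant almost everywhere.
\end{itemize}
\end{cor}

\section{Examples}\label{sec:ex}
The first example applies the results to discontinuous rates. The other two show the role of the realization and of the hypotheses.

\begin{exm}\rm
Assume (E). Let $Q$ be Lipschitz on each of the regions cut out by finitely many hyperplanes and spheres. This includes the threshold rates of \cite{SWW}, to which \cite[Theorem 3.1]{NYZ} does not apply. Let $\Sigma_\delta$ be the $\delta$-neighborhood of the interfaces. Then $\osc_\delta Q\le C\delta+C\1_{\Sigma_\delta}$ and $\int_{\Sigma_\delta}\Gamma_t(z-x)\,dz\le C\delta t^{-1/2}$. So $(O_p)$ holds for every $p<1$, and the Poisson realization has property $(D_p)$ at every $x$, including points on an interface.
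\end{exm}

\begin{exm}\rm
Let $r=d=1$, $\M=\{1,2\}$, $\sigma=1$, $b(\cdot,1)=0$, $b(\cdot,2)=1$, and $q_{21}=1$. For $0<\lambda<1$, let
\[
q_{12}(z)=\sum_{n\ge0}2^{-n\lambda}\big(1+\cos(2^nz)\big).
\]
This rate is bounded and H\"older continuous of order $\lambda$. The Fourier coefficient at frequency $2^n$ shows that
\[
\int_0^{2\pi}|q_{12}(z+u)-q_{12}(z)|\,dz\ge2\pi\,2^{-n\lambda}|\sin(2^{n-1}u)| .
\]
Hence $\int_0^{2\pi}\osc_\delta Q\ge c\delta^\lambda$ for $\delta=2^{-n}$, and $(O_\lambda)$ fails at every $x$. By Theorem \ref{thm:iff}, the range $p<\lambda$ is exact for the Poisson realization of this system. The realization of Theorem \ref{thm:all} has property $(D_p)$ for all $p<1$.
\end{exm}

\begin{exm}\label{ex:deg}\rm
Keep the same drift, but take $\sigma=0$, $q_{21}=0$, $q_{12}=q$, and $i=1$. This is the system of \cite[Section 3.2]{NYZ} with a general rate. In every realization $X^x(T)=x+V^x$, where $0\le V^x\le T$ and
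\[
\E V^x=g(q(x)),\qquad g(u)=\int_0^T(1-e^{-ut})\,dt .
\]
Suppose that $X^x(T)$ is differentiable in $L^p$ at $x$, with $p<1$, derivative $\Psi\in L^p$, and remainder $R_h$. Then
\[
\E|V^{x+h}-V^x|\le T^{1-p}\,\E|R_h|^p+\E\min\{T,|\Psi-1||h|\}=o(|h|^p),
\]
by dominated convergence for the last term. Since $g'\ge c$ on $[0,M]$, we get $q(x+h)-q(x)=o(|h|^p)$. Thus the limit condition in \eqref{little} is necessary for this system in every realization, and (E) cannot be omitted from Theorem \ref{thm:all}.

Now let $q$ be positive and $C^1$, and let $\theta$ be a standard exponential variable. Then $X^x(t)=x+(t-\theta/q(x))^+$ defines a realization. For each fixed $t$ it is differentiable in every $L^p$, by bounded convergence. The uniformity in time in Theorem \ref{thm:no} therefore cannot be removed. We do not determine the best fixed-time exponent over all realizations when that exponent is at least $1$.
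\end{exm}

\end{document}
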